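\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\par\medskip}

\begin{document}

\title{The Limits of Exact Solvability\\ in Homogeneous Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two exponential potentials on a two-dimensional minisuperspace, all models
which can be solved in some time gauge are determined. In every other model,
only self-similar solutions can be expressed through quadratures, abelian
functions and solutions of linear differential equations, whatever the lapse.
The obstruction passes to almost every solution of any larger model containing
such a subsystem.
\end{abstract}

\section{Introduction}

A catalogue of exact cosmological solutions does not tell us whether a missing
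model is unsolvable or merely awaits a better choice of time. Jantzen [1]
traced most known solutions to the decoupling of one or two exponential
potentials on a flat Lorentzian minisuperspace, and noted the lack of a
systematic study of the lapse. This article treats all lapses at once. It
replaces his sufficient condition by a necessary and sufficient one for two
potentials in two variables (Theorem 1), and gives a necessary condition for
any number of either (Theorem 2).

The sufficient conditions have been widened since [1]. Uggla, Jantzen and
Rosquist [2] based them on Killing tensors. Gavrilov, Ivashchuk and Melnikov
[3,4] integrated further families, among them vacuum products of two Einstein
spaces of dimensions $(2,8)$, $(3,6)$ and $(5,5)$, which Dancer and Wang
studied in Riemannian signature [5]. Isolated integrals of higher degree are
known for the related monomial potentials [6].

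The closest negative results concern first integrals. Singer [7] characterized
the plane vector fields with a Liouvillian integral, and Moulin Ollagnier [8]
found all such Lotka--Volterra systems. Iacono and Llibre [9] treated static
isothermal spheres in this way. Analytic or meromorphic integrals have been
excluded for several Bianchi models [10,11]. The two-potential models reduce to
Lotka--Volterra systems, so section 5 overlaps with [8] and shares its strategy
of restricting to invariant lines. It is proved here independently, but the
solvable cases are not claimed as new integrable systems.

The absence of a Liouvillian integral leaves open a parametric solution in a
well chosen time, or a solution in Bessel, hypergeometric or other special
functions. The main new step is to exclude these possibilities, for each
individual solution, and then to carry the exclusion over to larger models.

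\section{Spatially Homogeneous Models}

In Taub time $t$, the diagonal models of [1,2] obey
\begin{equation}
\ddot q=-\sum_i U_iw_i\ ,\qquad
\tfrac12\langle\dot q,\dot q\rangle+\sum_iU_i=0\ ,\qquad
U_i=\mu_ie^{\langle w_i,q\rangle}\ . \label{model}
\end{equation}
Here $q$ collects the logarithmic scale factors and any scalar fields, the inner
product is constant and nondegenerate, and $\mu_i\ne0$. We work over $\C$, so
neither the signature nor the signs of the $\mu_i$ matter.

A negative result needs a generous definition of ``exact''. Let $T$ be any
local analytic time, and consider differential fields of meromorphic germs in
$T$. Call a finitely generated extension $\F\subset\F'$ an {\it integration
step} if the $\F'$-space of derivations of $\F'$ vanishing on $\F$ has a basis
which commutes with $d/dT$. The following are integration steps:
\begin{itemize}
\item algebraic extensions, for which the basis is empty;
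\item adjoining a transcendental integral or exponential $\theta$, with basis
$\partial_\theta$ or $\theta\partial_\theta$;
\item adjoining a transcendental solution of $d\theta-\Phi\,dT=0$ together with
an algebraic integrating factor $\mu$, with basis $\mu^{-1}\partial_\theta$;
\item strongly normal extensions, with a basis of the Lie algebra of the Galois
group [12]. These cover the solution of any linear differential equation over
$\F$, and elliptic or abelian functions of elements of $\F$.
\end{itemize}
A solution of (\ref{model}) is {\it classical} if, for some $T$, both $q$ and
$dt/dT$ lie in a finite tower of integration steps over $\C(T)$. The same is
then true of $\dot q$ and the $U_i$. A solution of any other autonomous system
is classical if its components lie in such a tower. This includes Umemura's
classical functions [13], and places no restriction on the time gauge.

\section{Field Equations}

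Take two potentials and two variables. Choose null coordinates with
$\frac12\langle\dot q,\dot q\rangle=-\dot u\dot v$ and
$U_i=\mu_ie^{a_iu+b_iv}$. With $x=\dot u$, $y=\dot v$, $\ell_i=a_ix+b_iy$ and
$D=d/dt$, the equations are
\begin{equation}
Dx=b_1U_1+b_2U_2,\quad Dy=a_1U_1+a_2U_2,\quad DU_i=\ell_iU_i,\quad
U_1+U_2=xy. \label{two}
\end{equation}
For independent $w_1,w_2$ the invariants of the model are
\[
\rho=a_1/a_2\ ,\qquad \sigma=b_1/b_2\ ,
\]
the two values of $\lambda$ for which $w_1-\lambda w_2$ is null. Exchanging $u$
and $v$ exchanges them, and exchanging the potentials inverts them. A prime
will mark a quantity formed with the potentials exchanged. Put
\[
r=2-\rho-\sigma\ ,\qquad r'=2-1/\rho-1/\sigma\ .
\]
When $w_2$ is not null we scale to $a_2=b_2=1$. With $U=U_1$,
\begin{equation}
D=xy(\partial_x+\partial_y)+U\big[(\sigma-1)\partial_x+(\rho-1)\partial_y
+(\rho x+\sigma y)\partial_U\big]\ . \label{D}
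\end{equation}

Give $x,y,U$ the weights $1,1,2$, with scaling field
$E=x\partial_x+y\partial_y+2U\partial_U$. Then $D$ defines a foliation of the
weighted projective plane $\Sigma$. Rational coordinates on $\Sigma$ are
$z=x/L$ and $\eta=U/L^2$, where $L=x-y$. From (\ref{D}) one has $Dz=LB$ and
$D\eta=LA$, with
\[
B=z(z-1)+[\sigma-1+(\rho-\sigma)z]\eta\ ,\qquad
A=\eta[(\rho+\sigma)z-\sigma+2(\rho-\sigma)\eta]\ .
\]
Setting $V=U_2/L^2=z(z-1)-\eta$, differentiation gives
\begin{equation}
D\ln(\eta V/L)=L\,(B_z+A_\eta)\ . \label{div}
\end{equation}

The foliation is singular where $D$ is proportional to $E$. If the scale is
fixed so that $D=-E$ at such a point, the linear part there is that of $D+E$
modulo scaling. Three singular points are needed. Assume $\rho,\sigma\neq1$.

If $w_2$ is not null, the curve $U_1=0$ contains the point $R$ given by
$x=y=-1$. Its eigenvalues are $1$ along the curve and $r$ across it. Likewise,
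if $w_1$ is not null, $U_2=0$ contains a point $R'$ with eigenvalues $1$ and
$r'$.

A singular point with $U_1U_2\ne0$ satisfies $\ell_1=\ell_2=-2$ and
$\sum_jG_{ij}U_j=2$, where $G_{ij}=a_ib_j+a_jb_i$. There is exactly one such
point $M$ if
\begin{equation}
\Pi\equiv-\frac{2(G_{11}-G_{12})(G_{22}-G_{12})}{\det G}
=\frac{2(2-\rho-\sigma)(2\rho\sigma-\rho-\sigma)}{(\rho-\sigma)^2} \label{Pi}
\end{equation}
is nonzero, and none otherwise. It represents the {\it self-similar} solutions,
for which $x,y\propto(t-t_0)^{-1}$. Since $xy\ne0$ at $M$, the functions
$\ln(U_1/U_2)$ and $\ell_1-\ell_2$ are local coordinates, and in them the linear
part is
\begin{equation}
\begin{pmatrix}0&1\\-\Pi&1\end{pmatrix}. \label{lin}
\end{equation}
All singular points are isolated.

\section{Exact Solutions}

Call the pair $w_1,w_2$ {\it listed} if one of the following holds.
\begin{itemize}
\item[(I)] The vectors are linearly dependent or orthogonal.
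\item[(II)] One of $\rho,\sigma$ equals $\frac12$, $1$ or $2$.
\item[(III)] One of $\{\rho,\sigma\}$, $\{1/\rho,1/\sigma\}$ is
$\{3,6\}$, $\{3,\frac13\}$, $\{3,-\frac34\}$, $\{3,-\frac37\}$ or
$\{4,-\frac45\}$.
\item[(IV)] Up to a common factor, the vectors are simple roots of $A_2$, $B_2$
or $G_2$. This cannot occur in a real Lorentzian plane.
\end{itemize}

\stat{Theorem 1}{Consider (\ref{model}) with two potentials and two variables.
If the pair is listed, every solution is classical. If it is not, the only
classical solutions are the self-similar ones.}

This section proves the first assertion. Case (I) is the decoupling of [1], and
reduces to one-dimensional motions and quadratures.

For independent vectors, any solution which projects into an algebraic curve of
$\Sigma$ is classical. Unless it is self-similar, we may take a nonconstant
rational function on the curve as $T$. The $T$-derivatives of $u$, $v$ and the
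logarithm of a nonzero velocity then have weight zero, so they are algebraic in
$T$.

Case (II) is contained in [4]. By symmetry let $\rho=1$ or $2$, with $a_2=1$.
Write $U_1=e^{\rho u}P_1(v)$, $U_2=e^uP_2(v)$ and $p=ye^{-u}$. Away from the
algebraic curve $y=0$ one can use $v$ as time, and
\[
p\frac{dp}{dv}=(\rho-1)e^{(\rho-2)u}P_1\ ,\qquad
p^2\frac{d\,e^u}{dv}=e^{(\rho-1)u}P_1+P_2\ .
\]
The first equation gives $p$ by a quadrature, and the second is linear in $e^u$.

In case (III) there is a polynomial $f$ with $Df=kf$, as substitution in
(\ref{D}) confirms:
\[
\begin{array}{c|l|c|c}
(\rho,\sigma)&f&k&c\\ \hline
(3,6)&8y^3(x-y)+(x^2-8xy+4y^2)U+2U^2&3x&-6\\
(3,\frac13)&xy^3+(9x^2-12xy-y^2)U+12U^2&3x+y&1\\
(3,-\frac34)&y^3(x-y)-(64x^2-80xy+13y^2)U-128U^2&3x&\frac65\\
(3,-\frac37)&y^6+7y^3(4y-7x)U&6x&1\\
&\qquad{}+343(7x^2-8xy+y^2)U^2+4116U^3&&\\
(4,-\frac45)&y^4+5(25x^2-30xy+3y^2)U+225U^2&4x&1
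\end{array}
\]
Write $k=\alpha\ell_1+\beta\ell_2$, with $\alpha,\beta$ rational. Then
$I=fU_1^{-\alpha}U_2^{-\beta}$ is conserved and has the weight $c$ shown, so
$I=L^c\tilde I(z,\eta)$ with $\tilde I$ algebraic. Orbits with $I=0$ are
algebraic. By (\ref{div}), the others are given by the integral of a closed
algebraic form,
\begin{equation}
\int\frac{B\,d\eta-A\,dz}{\eta V\,\tilde I^{1/c}}=\hbox{const}\ . \label{quad}
\end{equation}
With $T=z$ this is an integration step. After it $L=(I/\tilde I)^{1/c}$, and
$u,v$ follow by quadratures. Case (IV) consists of open Toda lattices, whose
polynomial integrals of weight $3$, $4$ or $6$ [14] can be used in the same way.

\section{Algebraic Orbits}

From now on the pair is not listed. We first show that {\it $U_1=0$ and $U_2=0$
are the only invariant algebraic curves in $\Sigma$.} The following condition
will be used again in section 6.

\stat{Lemma 1}{Let $f=f_0+Uf_1+\cdots$ be a weighted homogeneous series with
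$Df=(jx+iy)f$, for $D$ as in (\ref{D}). Suppose $f_0=x^iy^j(x-y)^\delta$ with
integer exponents, and $f_1(x,y)$ is rational. Then one of the following holds:

(a) $\Delta\equiv(j-i)(\rho+\sigma-1)+\delta(\rho-\sigma)=0$;

(b) $r$ is an integer $\geq2$;

(c) $\rho$ or $\sigma$ is a positive integer.

\noindent If $f_1$ is a polynomial, then in (c) one may ignore $\sigma$ when
$i=0$, and $\rho$ when $j=0$.}

To prove this, put $x=z$, $y=z-1$ and $g=z^{1-i}(z-1)^{1-j}f_1+jz-i(z-1)$. The
terms linear in $U$ become
\[
\frac{dg}{dz}+\Big(\frac{\sigma-1}{z}+\frac{\rho-1}{z-1}\Big)g=\Delta\ .
\]
Let $\Delta\ne0$. Then $g\neq0$, and its finite poles lie at $0$ or $1$. If $g$
has order $e\le0$ at $z=0$, the most singular term forces $\sigma=1-e$. The same
holds for $\rho$ at $z=1$. Otherwise $g$ is a polynomial vanishing at both
points, of degree $e\geq2$, and its top term forces $r=e$. Finally, for
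polynomial $f_1$, $i=0$ implies $g(0)=0$ and $j=0$ implies $g(1)=0$. This proves
the lemma. For an unlisted pair the integers in (b) and (c) are at least 3.

Suppose there is another invariant curve. It is given by an irreducible
polynomial $f$ of weight $d$ with $Df=kf$, where $k$ is linear in $x,y$. Assume
at first that neither $w_i$ is null. On $U_1=0$ every linear factor of $f$
divides its own derivative, so it is $x$, $y$ or $x-y$. The same reasoning
applies on $U_2=0$. Up to constants,
\[
f|_{U_1=0}=x^iy^j(x-y)^\delta\ ,\qquad
f|_{U_2=0}=x^{i'}y^{j'}(\rho x-\sigma y)^{\delta'}\ .
\]
Computing $k$ from each restriction gives $k=jx+iy$ and
\begin{equation}
i=\sigma i'\ ,\qquad j=\rho j'\ ,\qquad d=i+j+\delta=i'+j'+\delta'\ .
\label{deg}
\end{equation}
Let $c$ be the value of $d+k$ at $\ell_1=\ell_2=-2$, which is the cofactor of
$f$ for $D+E$ at $M$. Evaluating it from each side,
\begin{align}
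c(\rho-\sigma)&=\delta(\rho-\sigma)+(j-i)(\rho+\sigma-2)\nonumber\\
&=\Delta+i-j=\sigma j-\rho i-\rho\sigma\Delta'\ . \label{c}
\end{align}
In particular,
\begin{align}
\Delta=0\ &\Longrightarrow\ \delta=c(\rho+\sigma-1)\ , \label{a1}\\
\Delta'=0\ &\Longleftrightarrow\
(\delta+j)(\rho-2)=(\delta+i)(\sigma-2)\ , \label{a2}
\end{align}
and likewise with the potentials exchanged.

For $\Pi\neq0$ the eigenvalues at $M$ satisfy $\lambda_1+\lambda_2=1$ and
$\lambda_1\lambda_2=\Pi$. The lowest Taylor term of $f$ shows that $c$ is a
nonnegative integer combination of them. If their ratio is a positive rational,
then $c\geq0$ and $0<\Pi\le\frac14$. Otherwise there are exactly two formal
invariant branches, smooth and transverse [15], and $f$ contains each at most
once. Then $c\in\{0,1,\lambda_1,\lambda_2\}$. Consequently
\begin{equation}
\begin{split}
&\Pi\ne0,\ c<0\ \Longrightarrow\ c(1-c)=\Pi\ ,\\
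&\Pi>\tfrac14,\ c\hbox{ real}\ \Longrightarrow\ c\in\{0,1\}\ .
\end{split}\label{M}
\end{equation}

\medskip\noindent{\it Case 1: $i=j=0$.} Here $c=d$ and $\Delta\Delta'\ne0$.
Lemma 1 gives $r=2+n$ and $r'=2+n'$ for positive integers $n,n'$. The numbers
$-n,-n'$ are the Cartan integers of the pair, so $nn'\le3$ is (IV) and $nn'=4$
is (I). If $nn'>4$, then $\Pi=2(n+2)(n'+2)/(nn'-4)>2$, and (\ref{M}) gives
$d=1$. But $f=x-y$ is not invariant, since $DL=(\sigma-\rho)U$.

\medskip
In the remaining cases the symmetries allow $j>0$ and $\rho=j/j'>1$. As
$\rho\ne2$, we have $j\geq3$. Lemma 1 on $U_2=0$ leaves three possibilities.

\medskip\noindent{\it Case 2: $r'=2+n$ with an integer $n\geq1$.} Then
$\sigma=-\rho/(n\rho+1)$, so $i=0$ and $r<2$. Also
\[
c=\delta+j'\tau\ ,\qquad \Pi=\frac{2(n+2)\tau}{n\rho+2}\ ,\qquad
\tau\equiv\frac{n(\rho-1)^2-n-2}{n\rho+2}=\rho-2-\frac{2(\rho-1)}{n\rho+2}\ .
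\]
If $\rho$ is not an integer, then $j'\geq2$ and Lemma 1 gives $\Delta=0$. Hence
$c=-j'(n\rho+1)/(n\rho+2)<-\frac43$. So $\tau<0$, and (\ref{M}) gives $\Pi<-3$.
This contradicts $\Pi>-2(n+2)^2/(n\rho+2)^2>-2$.

If $\rho$ is an integer, the values $(\rho,n)=(3,1),(3,2),(4,1)$ belong to
(III). For all others, either $\rho=3$ and $\frac12<\tau<1$, or $\rho\geq4$ and
$\tau>\max(1,\rho-4)$. Thus $\Pi>2\tau/\rho>\frac14$, while $\delta+j'\tau$ is
neither 0 nor 1. This contradicts (\ref{M}).

\medskip\noindent{\it Case 3: $\sigma=1/n$ with an integer $n\geq3$, and $i>0$.}
Again $r<2$. The exchanged form of (\ref{a2}) excludes $\Delta=0$, because
$1/\rho-2$ and $n-2$ have opposite signs. So $\rho$ is an integer $\geq3$. Put
\[
\tau=1-\frac{2(n-1)}{n\rho-1}\ ,\qquad \tau'=1-\frac{2(\rho-1)}{n\rho-1}\ .
\]
Then $\Pi=2\tau\tau'$ and $c=\delta+(j-i)\tau=\delta'+(i'-j')\tau'$. Both $\tau$
and $\tau'$ exceed $\frac13$, and $\tau+\tau'\geq1$ since $(\rho-2)(n-2)\geq1$.
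Hence $\Pi>\frac13$ and $c\le1$, so $j-i\le2$ and $i'-j'\le2$. Adding these gives
$(\rho-1)j'+(n-1)i\le4$. Thus $\rho=n=3$, which belongs to (III).

\medskip\noindent{\it Case 4: $\Delta'=0$.} By (\ref{a2}), $\sigma$ is rational
and lies on the same side of 2 as $\rho$.

Let both be less than 2. Then $\Delta=0$ or $r\geq3$. If $\Delta=0$, (\ref{c})
gives $i(1+\rho)=j(1+\sigma)$ and $c=-j/(1+\rho)$. Then (\ref{a1}) forces
$\sigma<0$, so $i=0$ and $\sigma=-1$. In either alternative, therefore,
$s=-\sigma\geq1$, $i=0$ and $c=-js/(\rho+s)$. Since $\Pi<0$, (\ref{M}) reads
\[
js(js+\rho+s)=2(2-\rho+s)\big[(2\rho-1)s+\rho\big]\ .
\]
The left side exceeds $12s^2$. The right side is at most
$2(3-\rho)(3\rho-1)s^2\le\frac{32}3s^2$, a contradiction.

Let both exceed 2, so that $r<0$ and $\Pi<0$. By (\ref{deg}) and the exchanged
form of (\ref{a1}),
\begin{equation}
0<\delta'=c\,(1/\rho+1/\sigma-1)\ , \label{dp}
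\end{equation}
so $c<0$. Now (\ref{a1}) excludes $\Delta=0$, and $\rho$ or $\sigma$ is an
integer. Exchanging $u,v$ if necessary, take $\sigma>\rho$. By (\ref{c}),
$c=\rho\sigma l/(\rho-\sigma)$ with $l=j'-i'\geq1$, and (\ref{M}) becomes
\[
l(\rho\sigma l+\sigma-\rho)=2(\rho+\sigma-2)(2-1/\rho-1/\sigma)\ .
\]
The right side is less than $4\rho\sigma$, so $l=1$. After removal of a factor
$\rho-2$, the equation is
\[
(\rho-1)\sigma^2-(5\rho-2)\sigma+2\rho=0\ ,\qquad\hbox{or}\qquad
\rho=\frac{\sigma(\sigma-2)}{\sigma^2-5\sigma+2}\ .
\]
The inequalities $2<\rho<\sigma$ require $5<\sigma<8$. The value $\sigma=6$ gives
the listed pair $(3,6)$. The value $\sigma=7$ gives $\rho=35/16$, and then
(\ref{dp}) gives the noninteger $\delta'=14/11$. If instead $\rho$ is an
integer, then $\rho<\sigma<(5\rho-2)/(\rho-1)$ gives $\rho\le5$. For $\rho=3$ we
recover $(3,6)$. For $\rho=4,5$ the discriminants $228$ and $369$ are not
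squares, although $\sigma$ is rational.

\medskip\noindent{\it Null vectors.} If just one vector is null, take
$\sigma=0$. On $U_2=0$ one finds $f=x^ey^{j'}$ and $k=\rho j'x$. So $i=0$, and
$f$ contains the term $y^d$. Hence $j'=d$, $\rho=j/d$ and $c=-d$. Here
$\Pi=2-4/\rho\ne0$, and (\ref{M}) gives $j(d^2+d+2)=4d$. Thus $j=1$ and $d\le2$,
which is (II).

If both are null, take $a_2=b_1=0$. The two restrictions make $k$ a multiple of
both $x$ and $y$, so $k=0$. The restrictions are then $y^d$ and $x^d$, which
disagree at $x=U=0$. This completes the exclusion of further invariant curves.

\section{Transcendental Orbits}

By section 5, $z$ and $\eta$ are algebraically independent along every solution
which is not self-similar. To show that such a solution is not classical we need
an invariant which does not depend on the time gauge.

Consider any rational system $d\xi/dz=\Phi(z,\xi)$ with $\nu$ unknowns, and a
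solution generating the field $K=\C(z,\xi(z))$. Expand the neighbouring
solutions in their initial data. The Taylor coefficients up to order $m$
generate a Picard--Vessiot extension of $K$, that of the $m$th variational
equation. Its Galois group acts by $m$-jets of changes of the initial data [16].
Its Lie algebra $\g_m$ thus consists of jets of vector fields vanishing at the
origin. The size of such groups has been used to prove irreducibility of
differential equations [17]. Here we use their polynomial identities.

Let $e_n=\epsilon^{n+1}\partial_\epsilon$ for $n\geq0$, so that
$[e_m,e_n]=(n-m)e_{m+n}$. Call a multilinear Lie polynomial {\it admissible} if
it does not vanish identically on the $e_n$. Call a solution {\it tame} if a
single admissible polynomial vanishes on all its $\g_m$. We need three facts.

(i) {\it Substituting admissible polynomials, in disjoint variables, into an
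admissible polynomial gives an admissible one.} The value on
$e_{n_1},e_{n_2},\dots$ is $e_{n_1+n_2+\cdots}$ times an ordinary polynomial in
the indices. Under substitution these nonzero polynomials multiply.

(ii) {\it For every $p$, some admissible polynomial is alternating in $p$ of its
arguments.} (These are polynomials of Capelli type [18].) Choose polynomials
$h_a$ equal to 1 at $2^{a+1}-1$ and to 0 at the other integers in $[0,2^{p+1}]$.
Consider
\[
\sum_{\pi\in S_p}{\rm sgn}\,\pi\ h_p({\rm ad}\,Y)\,{\rm ad}X_{\pi(p)}\cdots
h_1({\rm ad}\,Y)\,{\rm ad}X_{\pi(1)}\,X_0\ .
\]
At $Y=e_0$, $X_a=e_{2^a}$ only the identity permutation contributes, and its
term is nonzero. It remains to polarize a nonvanishing homogeneous component in
$Y$.

(iii) {\it Tameness may be tested over any differential extension of $K$ of
finite transcendence degree $N$ with constants $\C$.} The new Lie algebra has
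codimension at most $N$ in $\g_m$. The elements of $\g_m$ with zero linear part
form a nilpotent ideal $\mathfrak n$ of codimension at most $\nu^2$. By (ii), a
fixed admissible polynomial maps $\g_m$ into $\mathfrak n$. A proper subalgebra
of a nilpotent algebra lies in an ideal of codimension one, so the $N$th derived
algebra of $\mathfrak n$ lies in the new Lie algebra. Now apply (i).

\stat{Lemma 2}{Let $k_0\subset\C$ be a countable algebraically closed field
containing the coefficients of $\Phi$. A classical solution along which $z,\xi$
are algebraically independent over $k_0$ is tame.}

Let $\C(T)=\F_0\subset\dots\subset\F_n$ be a tower containing $z,\xi$. For the
$k$th step choose a transcendence basis $\theta^{(k)}$, of size $p_k$, and a
basis $Y^{(k)}_a$ of derivations commuting with $d/dT$. The finitely many
elements $d\theta/dT$, $Y\theta$, $z$, $\xi$ are algebraic over $\C(T,\theta)$.
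Let $\theta^{(0)}$ be a transcendence basis over $k_0$ for the constants in their
equations, and regard it as a further set of unknowns with zero derivative.

These elements are now algebraic functions over $k_0$ of the independent
variables $T,\theta$, and the relations over $k_0$ among them and their partial
derivatives hold identically. Choose $T_0$ so that $(T_0,\theta(T_0))$ is generic
over $k_0$. Let $\theta(T;\epsilon)$ be the solution of the triangular system for
$\theta$ with initial value $\theta(T_0)+\epsilon$. Its Taylor coefficients in
$\epsilon$ generate a union $\mathcal E$ of Picard--Vessiot extensions of $\F_n$.
The Galois group acts by formal changes of $\epsilon$. Let $\mathfrak L$ be its
Lie algebra.

These changes fix $\epsilon^{(0)}$. They are triangular, because $\theta^{(k)}$
depends only on $\epsilon^{(0)},\dots,\epsilon^{(k)}$. Since the $Y^{(k)}_a$
commute with the flow, they become vector fields $\hat Y_a$ in these variables
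which are independent of $T$ and form a frame in the $\epsilon^{(k)}$ directions.
They are characterized by
\[
\hat Y_a\,\theta^{(k)}(T;\epsilon)
=(Y^{(k)}_a\theta^{(k)})\big(T,\theta(T;\epsilon)\big)\ .
\]
Order by order this is a polynomial relation over $\F_n$, so the Galois group
preserves the $\hat Y_a$.

Let $\mathfrak L_k$ be the ideal of fields with no components along
$\epsilon^{(0)},\dots,\epsilon^{(k)}$, so that $\mathfrak L_0=\mathfrak L$ and
$\mathfrak L_n=0$. The quotient $\mathfrak L_{k-1}/\mathfrak L_k$ embeds in the
algebra of fields along $\epsilon^{(k)}$ which commute with the frame. Its
bracket is bilinear over $\C[[\epsilon^{(0)},\dots,\epsilon^{(k-1)}]]$. Such a
field is determined by its value at $\epsilon^{(k)}=0$, so this algebra is a
torsion-free module of rank at most $p_k$. A polynomial alternating in $p_k+1$
arguments therefore vanishes on it. By (i) and (ii), an admissible polynomial
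vanishes on $\mathfrak L$.

Finally, algebraic independence makes $(T,\theta)\mapsto(z,\xi)$ a submersion at
the base point, and it takes orbits to orbits. So on a suitable submanifold the
$\epsilon$ are parametrized by the initial data $\epsilon_*$ of $\xi(z)$. There
$\xi(T;\epsilon)=\Xi(z(T;\epsilon);\epsilon_*)$, where $\Xi$ is the general
solution. Since $\mathcal E$ is closed under $d/dz$, this identity places the
Taylor coefficients of $\Xi$ in $\mathcal E$, by induction on their order. Their
Galois Lie algebras over $\F_n$ are thus quotients of $\mathfrak L$, and (iii)
proves the lemma.

\stat{Lemma 3}{For an unlisted pair, no transcendental solution of the orbit
equation $d\eta/dz=\Phi(z,\eta)$ on $\Sigma$ is tame.}

It suffices to prove $\dim\g_3=3$. For then $\g_m$ contains elements with leading
terms $e_0,e_1,e_2$. These generate all $m$-jets, and no admissible polynomial
vanishes on those for every $m$.

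Suppose $\dim\g_3<3$. The first step follows Casale's classification of
foliations of codimension one [19]. Let $X=\partial_z+\Phi\partial_\eta$ and let
$J$ be a local submersive first integral. The quantities $a=J_\eta$,
$b=\partial_\eta\ln a$ and the Schwarzian $S=\{J,\eta\}=b_\eta-\frac12b^2$
satisfy
\begin{equation}
Xa=-\Phi_\eta a\ ,\quad Xb=-\Phi_\eta b-\Phi_{\eta\eta}\ ,\quad
XS=-2\Phi_\eta S-\Phi_{\eta\eta\eta}\ . \label{S}
\end{equation}
Along the orbit they generate the third variational extension, which does not
depend on the choice of rational coordinates. By assumption they are
algebraically dependent over $K\cong\C(z,\eta)$.

If $a$ is algebraic, one of its powers is rational. If not, note that $b/a$ and
$S/a^2$ are integrals of elements of $K(a)$. By Ostrowski's theorem [12], a
nontrivial constant linear combination of them lies in $K(a)$. Its Laurent
coefficient of $a^{-1}$ or $a^{-2}$ yields a rational solution of the second or
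third equation in (\ref{S}). The formulas defining $b$ and $S$ carry solutions of
each equation to solutions of the next. In every case, then, the third equation
has a rational solution, which we now call $S$.

Near a regular point of the foliation, with any submersive first integral $J$,
the function
\[
\chi=(S-\{J,\eta\})/J_\eta^2
\]
is meromorphic and conserved, so it is a function of $J$. Its poles are leaves.
They lie among the poles of $S$ and $\partial_\eta$ and the tangencies of
$\partial_\eta$ with the foliation, all of which are algebraic. By section 5 they
lie in $U_1U_2=0$. Away from the poles, the solutions $\psi(J)$ of
$\{\psi,J\}=\chi$ are submersive first integrals with values in $\mathbb P^1$.
They satisfy $\{\psi,\eta\}=S$, so any two differ by a M\"obius map.

Suppose $\chi$ has no poles on a punctured ball about a singular point. That set
is simply connected, so $\psi$ is single valued. By Levi's extension theorem,
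$\psi=\psi_1/\psi_2$ with coprime holomorphic germs. The form
$\psi_2d\psi_1-\psi_1d\psi_2$ defines the foliation and vanishes only at the
centre. The linear part of the dual vector field is traceless if one of the
$\psi_i$ is a unit, and scalar otherwise. Hence {\it a singular point whose
linear part is neither traceless nor scalar lies on a polar curve of $\chi$.} By
(\ref{lin}) this is a contradiction whenever $M$ exists.

There remains $\Pi=0$. Neither vector is then null, since the null cases have
$\Pi=2-4/\rho\neq0$ or $\Pi=2$. So we may take $r=0$. The eigenvalues at $R$ are
$1,0$, and $\chi$ must have a pole along $U=0$, of order $m+2\geq1$ say. Since
$J_\eta/B$ is an integrating factor of $B\,d\eta-A\,dz$, equation (\ref{div})
shows that $J_\eta\eta V/(LB)$ is conserved. Therefore
\[
Q=(S-\{J,\eta\})\Big(\frac{\eta V}{LB}\Big)^2=U^{-m}(f_0+Uf_1+\cdots)
\]
is conserved, and it has weight $-2$. At a general point of $U=0$ the Schwarzian
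term contributes only $O(U^2)$. Hence $f_0$ is rational, and so is $f_1$ if
$m\geq0$.

The series $U^mQ$ has cofactor $m\ell_1$, which gives
$f_0\propto x^{m\sigma}y^{m\rho}(x-y)^{mr-2}$. Thus $m\rho$ and $m\sigma$ are
integers, and $\Delta=(m-2)(\rho-\sigma)$. Using Lemma 1 when $m\ne-1,2$, we
conclude that
\begin{equation}
2\rho,2\sigma\in\mathbb Z\ ,\quad\hbox{or (b) holds, or (c) holds.} \label{alt}
\end{equation}
Since $\rho+\sigma=2$, each alternative gives $2\rho\in\mathbb Z$. For an
unlisted pair with $\rho>\sigma$ this means $\rho\geq\frac52$ and $\sigma<0$.
Then $r'=2+2/[\rho(\rho-2)]$ exceeds 2 and is not an integer. So $R'$ forces a
pole along $U_2=0$, and (\ref{alt}) must also hold for $1/\rho,1/\sigma,r'$. All
three alternatives fail there, which proves Lemma 3.

Section 5 and Lemmas 2 and 3 together prove the second assertion of Theorem 1.

\section{Larger Models}

\stat{Theorem 2}{Let a polynomial vector field on $\C^N$ have an invariant linear
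subspace $W$, with coordinates $x,y,n$, on which $x$, $y$ and $U_1=n$ (or
$U_1=n^2$) obey (\ref{two}) for an unlisted pair. Then the initial data of its
classical solutions lie in a countable union of algebraic hypersurfaces. In
particular they have measure zero, in $\C^N$ and in $\mathbb R^N$.}

This applies to (\ref{model}) whenever two exponents $w_1,w_2$ span a
nondegenerate plane and are unlisted. The variables are $\dot q$ and the $U_i$,
with $U_2$ eliminated by the constraint. On $W$ the velocity lies in that plane
and the remaining potentials vanish.

The proof adapts Gabber's specialization argument [20]; compare [21]. Use
$z=x/(x-y)$ as the independent variable, and let $k_0$ be as in Lemma 2. Suppose
a classical solution passes through a point $p$ lying on no hypersurface defined
over $k_0$. By Lemma 2 it is tame, with some admissible polynomial $P$. Choose a
solution $\Gamma$ in $W$ with transcendental image in $\Sigma$, and a regular
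point $p_0$ on it. We show that $\Gamma$ is tame.

Take $p(s)\in\C[[s]]^N$ with $p(0)=p_0$ and with coordinates algebraically
independent over $k_0$. The formal solution through $p(s)$ is a power series in
$s$ and $\zeta=z-z(p(s))$. So is the fundamental matrix $Z$ of its $m$th
variational equation, normalized to the identity at $\zeta=0$. Let $K_s$ be the
field generated by this solution over $\C((s))$, and let $G$ be the Galois group
of $Z$ over $K_s$. There is an isomorphism of $\C$ onto the algebraic closure of
$\C((s))$ which fixes $k_0$ and sends $p$ to $p(s)$. It identifies the two formal
solutions, so $P$ vanishes on the Lie algebra of $G$.

Let $\mathcal O\subset K_s$ be the valuation ring for the order in $s$. Its
residue field $K'\subset\C((\zeta))$ is a differential field containing that of
$\Gamma$, with transcendence degree at most $N$. The relations satisfied by $Z$
over $\mathcal O$ define a flat scheme $\mathcal Z$ whose generic fibre is a
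$G$-torsor. By flatness, $(Z_1,Z_2)\mapsto Z_1^{-1}Z_2$ maps
$\mathcal Z\times_{\mathcal O}\mathcal Z$ into the closure $\mathcal G$ of $G$
over $\C[[s]]$.

The matrix $Z|_{s=0}$ and its Galois conjugates over $K'$ are points of
$\mathcal Z$. Its Galois group therefore lies in the special fibre of
$\mathcal G$. A flat group scheme of finite type in characteristic zero is
smooth, so the Lie algebra of this fibre is a quotient of a Lie subring of that
of $G$. Hence $P$ vanishes on it. This holds for all $m$, and $\Gamma$ is tame by
(iii).

The variational extensions of the image of $\Gamma$ in $\Sigma$ are contained in
those of $\Gamma$. By (iii) again that image is tame, contrary to Lemma 3. This
proves Theorem 2.

\section{Examples}

In four dimensions we use the Hamiltonians of [2], with an orthogonal perfect
fluid whose pressure is $\gamma-1$ times its density. The fluid potential is
proportional to $e^{3(2-\gamma)\alpha}$, where $e^\alpha$ is the mean scale
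factor. The stiff case $\gamma=2$ belongs to (I), so take $0\le\gamma<2$.

The diagonal type VI$_h$ models have the curvature potential
$e^{4(\alpha-\kappa\beta)}$, with $\kappa=(1-3h)^{-1/2}$. Hence
\[
\{\rho,\sigma\}=\frac{4(1\pm\kappa)}{3(2-\gamma)}\ .
\]
Apart from the families (II), exactly two of these models are solvable:
\[
(\gamma,h)=(\tfrac65,-\tfrac3{16})\ ,\qquad
(\gamma,h)=(\tfrac{46}{27},-\tfrac83)\ .
\]
The first is the pair $\{3,\frac13\}$. Its integral is quadratic in the
velocities on the constraint surface, and so is of the Killing tensor type used
in [2]. The second is the pair $\{3,6\}$, with a quartic integral. Its general
solution is given by (\ref{quad}), and we know of no earlier appearance of it as
a perfect fluid cosmology.

The Kantowski--Sachs and locally rotationally symmetric type III models have
$\kappa=\frac12$. They are solvable precisely for
$\gamma=0,\frac23,1,\frac43,\frac53$.

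The locally rotationally symmetric type II models have $\rho=4/(2-\gamma)$ and
$\sigma=-\rho/3$. This pair is unlisted for all $0<\gamma<2$, dust and radiation
included, so only the self-similar solutions are classical. These models form an
invariant subspace of the diagonal class A equations, written in the velocities
and the variables $n^{(a)}g_{aa}$ with the density eliminated. By Theorem 2,
almost no solution of type II, VI$_0$, VII$_0$, VIII or IX with such a fluid is
classical in any time gauge.

A flat Friedmann model with a fluid and a scalar potential $e^{-\lambda\phi}$, in
units $8\pi G=1$, has $\{\rho,\sigma\}=(6\pm\sqrt6\lambda)/[3(2-\gamma)]$. With
dust it is solvable precisely for $\lambda^2=0,\frac32,\frac{27}8$. All five
pairs (III) occur in this family, at
\[
(\gamma,\lambda^2)=(\tfrac{14}9,\tfrac23),\ (\tfrac45,\tfrac{96}{25}),\
(\tfrac29,\tfrac{50}3),\ (\tfrac49,\tfrac{32}3),\ (\tfrac34,\tfrac{27}2)\ .
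\]

Finally take a vacuum model whose spatial sections are products of Einstein
spaces. Each factor of dimension $d_i$ with nonzero Ricci curvature contributes a
potential, and $\langle w_i,w_j\rangle\propto\delta_{ij}/d_i-1$ [4]. For a
product of two such factors, $\rho$ and $\sigma$ solve
\[
(\lambda-1)^2=\lambda^2/d_2+1/d_1\ .
\]
The roots are positive and lie on opposite sides of 1. The pair $\{3,\frac13\}$
would require $d_2=\frac52$. A root $2$ requires $(d_1-1)(d_2-4)=4$, and a root
$\frac12$ requires the same with the factors exchanged. The dimensions $(2,8)$,
$(3,6)$ and $(5,5)$ of [3,5] are therefore the only ones admitting a classical
solution which is not self-similar. The same holds for Riemannian Ricci-flat
doubly warped products.

With three or more curved factors, and any number of Ricci-flat ones, some pair
is unlisted unless every curved factor has dimension 5. In that case, equating
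the velocities and potentials of two factors gives an invariant subsystem with
dimensions $(5,10)$. So Theorem 2 always applies, and almost no solution is
classical. Exceptional families of measure zero do exist, such as the triply
warped solutions surveyed in [5], and Theorem 2 does not classify them.

\end{document}
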